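\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Shape and Size of the Cost of Free Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opening a band for unlicensed use brings capacity and competition to a wireless
market, yet it can lower social welfare. Nguyen, Zhou, Berry, Honig and Vohra
proved that with one incumbent, affine congestion costs and a common customer
valuation, welfare is first constant, then decreasing and then increasing in the
unlicensed bandwidth. We establish this pattern for any number of unequal
incumbents with affine costs, and for one incumbent with arbitrary convex costs.
We also show that with linear costs a small unlicensed band is harmful under every
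strictly decreasing concave inverse demand, however many incumbents there are.
Finally, we determine the worst possible loss. Suppose that congestion in the
unlicensed band is a polynomial of degree $d$ with nonnegative coefficients, and
that no licensed band has a higher fixed cost. Then for any number of incumbents,
any convex licensed costs and any concave demand, every pure equilibrium retains a
fraction $1/(d+1)$ of the optimal welfare without the band. This fraction cannot be
improved.
\end{abstract}

\section{Introduction}

A regulator who releases radio spectrum must decide whether to license it or to
open it to everyone. A licensed band belongs to one Service Provider (SP), which
controls the load through its price. An unlicensed band lets new firms compete with
the incumbents. That competition drives the price of unlicensed service to zero,
however, and then only congestion limits the use of the band.

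\citet{NZBHV} showed that the net effect can be negative, in the manner of the
paradox of \citet{Braess}. In their model each customer buys the service with the
lowest \emph{delivered price}, the announced price plus a congestion cost, or
latency. Their main result (Theorem~1 there) says that social welfare passes through
three phases as the unlicensed bandwidth grows: it is constant, then falls, then
rises. The theorem concerns a market that is not fully served at the outset, and it
has three restrictions. There is one incumbent, the latencies are affine, and all
customers have the same valuation (\emph{box demand}). Their Theorem~4 finds an
interval of decrease for a monopolist with convex latencies, provided that its
revenue is concave. They also give a numerical example with two identical
incumbents, and a monopoly example in which only about $62\%$ of the welfare
remains.

Two questions follow. Does the loss depend on these restrictions, and how large can
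it be? We answer them as follows, for customers who all weight congestion equally.

\begin{itemize}
\item[1.)] With affine latencies, the three phases occur for any number of unequal
incumbents. Under piecewise linear demand, welfare falls exactly once for each
corner of the demand curve that the delivered price visits. In these markets at
least $(\sqrt5-1)/2\approx 62\%$ of the welfare always remains, so the example just
mentioned is the worst case (Theorem~\ref{thm:affine}).
\item[2.)] With one incumbent and box demand, the three phases occur for all convex
latencies. Revenue need not be concave. With several incumbents and convex latencies
there is still a range of bandwidths in which equilibria exist and all of them lose
welfare (Theorem~\ref{thm:convex}).
\item[3.)] Under any strictly decreasing concave inverse demand, and without fixed
costs, every sufficiently small unlicensed band lowers welfare. This holds for any
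number of incumbents with linear latencies, and for one incumbent with convex
latencies (Theorem~\ref{thm:demand}).
\item[4.)] With all three restrictions removed, the worst-case fraction of welfare
that remains is exactly $1/(1+d)$, where $d$ bounds the elasticity of the unlicensed
latency. With $N$ identical incumbents whose latencies are affine, and no bound on
that elasticity, it is exactly $1-(2N-1)^{-2}$ (Theorem~\ref{thm:bound}).
\end{itemize}

All four results rest on an analysis of \emph{markups}. An incumbent's markup is the
amount by which its price exceeds the congestion that one more customer imposes on
its other customers. An unlicensed band lowers the delivered price, which helps. It
can also draw customers out of bands with positive markups, which hurts. The first
three results determine which effect is larger. The fourth bounds the total harm by
the revenues that the markups generate.

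Price competition among congested services has been studied extensively when every
service has a profit-maximizing owner. For box demand, \citet{AO} prove tight
efficiency bounds of $5/6$ without fixed costs and $2\sqrt2-2$ with them. They also
show that pure equilibria can fail to exist when latencies are convex. For concave
demand, \citet{HTW} prove existence with linear latencies and give constant-factor
bounds, and \citet{Oz} and \citet{MW} obtain the tight bound $2/3$. \citet{HSV}
study existence and efficiency under a price cap. The first-order conditions in our
Lemma~\ref{lem:foc}, and the device of replacing a convex latency by its tangent,
come from this literature. Its bounds do not apply here, because nobody sets a
profit-maximizing price for the unlicensed band. A toll road that competes with a
free road is a classical topic in transportation economics; see \citet{VNR}.

The spectrum model goes back to \citet{NZBHV11}. Later work has mostly changed the
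market rules, by adding small cells \citep{CBHS}, bundled service \citep{WB18},
LTE-U \citep{WB20}, quantity competition over intermittent bands \citep{BHNSV}, or
providers that learn the demand \citep{ZB}. We keep the original rules. For these we
know of no earlier proof of the three phases with unequal incumbents or general
convex latencies, and of no earlier general bound on the loss.

Section~\ref{sec:model} describes the market and Section~\ref{sec:results} gives the
results. Section~\ref{sec:concl} discusses their implications and limits. The
appendices contain the remaining proofs and the examples that show tightness.

\section{The Model}\label{sec:model}

We use the homogeneous model of \citet{NZBHV}.

\medskip\noindent{\bf Service Providers}\\
There are $N\ge1$ incumbents. Incumbent $i$ announces a price $p_i\ge0$, serves a
mass $x_i$ in its licensed band and earns $\pi_i=p_ix_i$. The latency in that band
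is $l_i(x_i)$. We write $c_i(x)=x\,l_i(x)$ and $X=\sum_ix_i$.

An unlicensed band of width $C$ carries a mass $y$ at latency $g(y)=G(y/C)$, with
$y=0$ if $C=0$. Lemma~1 of \citet{NZBHV} shows that competition makes the price in
this band zero whenever the band is used. Like them, we fix that price at zero.

The functions $l_i$ and $G$ are nonnegative, strictly increasing and convex on
$[0,\infty)$. Each $l_i$ is twice continuously differentiable and $G$ is
continuously differentiable. The \emph{fixed costs} are $T_i=l_i(0)$ and $T_w=G(0)$.
Let $h_i$ and $h$ be the inverses of $l_i$ and $G$, extended by zero below the fixed
costs. Latencies are \emph{affine} if
\[
l_i(x)=T_i+x/a_i,\qquad g(y)=T_w+y/C,
\]
and \emph{linear} if in addition all fixed costs vanish.\footnote{\citet{NZBHV}
write the slope of $g$ as a decreasing function $\alpha_C$ of the bandwidth. Taking
$\alpha_C=1/C$ only relabels the bandwidth.}

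\medskip\noindent{\bf Customers}\\
The inverse demand $P:[0,\bar Q]\to[0,\infty)$ is continuous, concave and
non-increasing, where $\bar Q>0$ is the mass of all customers. The highest valuation
$W=P(0)$ exceeds every fixed cost. The demand
\[
D(s)=\max\{q:P(q)\ge s\},\qquad 0\le s\le W,
\]
is then continuous, concave and non-increasing, and positive for $s<W$. Let
$\sigma^-(s)\le\sigma^+(s)$ be the absolute values of its left and right
derivatives, with $\sigma^+(W)=\infty$. Box demand is the case $D\equiv1$.

If incumbent $i$ could sell any amount at delivered price $W$, it would maximize the
strictly concave function $\Psi_i(x)=x(W-l_i(x))$. The maximizer $x_i^*$ satisfies
$c_i'(x_i^*)=W$. Put
\[
X^*=\sum_ix_i^*,\qquad C_1=\max\Big\{0,\ \frac{D(W)-X^*}{h(W)}\Big\}.
\]
Under box demand, $X^*<1$ says that the incumbents leave some customers unserved
when $C=0$.

\medskip\noindent{\bf Pricing Game and Equilibrium}\\
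Given the prices, the loads and the delivered price $\Delta\in[0,W]$ satisfy the
Wardrop conditions
\begin{equation}\label{eq:wardrop}
x_i=h_i(\Delta-p_i),\qquad y=Ch(\Delta),\qquad
X+y\le D(\Delta)\ \text{ with equality if }\Delta<W.
\end{equation}
As a function of $\Delta$, the total load is continuous, vanishes at $0$, and is
strictly increasing where it is positive. So \eqref{eq:wardrop} has a unique
solution, which we call the \emph{outcome}.

\begin{definition}
An outcome is an \emph{equilibrium} if no incumbent can earn more with a different
price. Equilibria with the same loads are identified.
\end{definition}

\noindent{\bf Social Welfare and Customer Surplus}\\
Let $U(q)=\int_0^qP$. Customer surplus at delivered price $s$ is
$CS(s)=\int_s^WD=\max_q\{U(q)-sq\}$. The social welfare of an outcome is
\begin{equation}\label{eq:sw}
SW=U(X+y)-\sum_ic_i(x_i)-y\Delta=CS(\Delta)+\sum_i\pi_i .
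\end{equation}
Let $S^*$ be the maximum of $U(X)-\sum_ic_i(x_i)$ over all loads with $X\le\bar Q$.
This is what a planner could achieve with the licensed bands alone, so it is at
least the welfare of any equilibrium with $C=0$. We also use the function
\[
\Phi(s)=CS(s)+\sum_i\max_{z\ge0}z(s-l_i(z)),\qquad 0\le s\le W.
\]

\section{Main results}\label{sec:results}

We first describe equilibrium prices. We then study how welfare varies with $C$ and
how far it can fall.

\subsection{Equilibrium Prices in Licensed Spectrum}

Call incumbent $i$ \emph{active} if $x_i>0$. For an active incumbent put
$a_i=1/l_i'(x_i)$, which agrees with the notation for affine latencies. Put
$\gamma=1/g'(y)$ if $y>0$, and $\gamma=0$ otherwise. The markup of an active
incumbent, and the rate at which the other bands lose customers as the delivered
price falls, are
\[
m_i=\Delta-c_i'(x_i)=p_i-\frac{x_i}{a_i},\qquad
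B_i=\gamma+\sum_{j\ne i,\ j\text{ active}}a_j .
\]

\begin{lemma}\label{lem:foc}
In any equilibrium, incumbent $i$ is active if and only if $T_i<\Delta$. Each active
incumbent satisfies the following.
\begin{itemize}
\item[(a)] $m_i\ge0$, and hence $x_i\le x_i^*$.
\item[(b)] If $m_i>0$, then $X+y=D(\Delta)$, $\sigma^-(\Delta)<\infty$ and
$m_i(\sigma^-(\Delta)+B_i)\le x_i$.
\item[(c)] If $\Delta<W$, all incumbents are active, and $y>0$ or $C=0$, then
$m_i(\sigma^+(\Delta)+B_i)\ge x_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix the prices of the other incumbents and define
\begin{gather*}
E_i(s)=D(s)-Ch(s)-\sum_{j\ne i}h_j(s-p_j),\qquad R_i(z,s)=z(s-l_i(z)),\\
Z_i=\{(z,s):0\le s\le W,\ 0\le z\le E_i(s)\}.
\end{gather*}
Every price of $i$ leads to a load and a delivered price $(z,s)\in Z_i$, with
revenue $R_i(z,s)$. Conversely, let $(z,s)\in Z_i$ with $R_i(z,s)>0$. The price
$s-l_i(z)$ leads to a delivered price of at least $s$, and so to a load of at least
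$z$. Hence
\begin{equation}\label{eq:br}
p_i\text{ is a best response}\iff(x_i,\Delta)\text{ maximizes }R_i\text{ on }Z_i .
\end{equation}

An active incumbent has $\Delta\ge l_i(x_i)>T_i$. Suppose that $x_i=0$ and
$T_i<s<\Delta$. At $s$ the other bands carry either nothing or strictly less than at
$\Delta$, so $E_i(s)>0$. A small $z$ then gives positive revenue, contrary to
\eqref{eq:br}.

The gradient of $R_i$ at $(x_i,\Delta)$ is $(m_i,x_i)$. Reducing $z$ is feasible,
which gives (a). If $m_i>0$, then increasing $z$ must be infeasible, so
$x_i=E_i(\Delta)$. The left derivative of $R_i(E_i(s),s)$ at $\Delta$ is then
$x_i-m_i(\sigma^-(\Delta)+B_i)$. It must be nonnegative, which gives (b). Under the
hypotheses of (c) we again have $x_i=E_i(\Delta)$, and the right derivative
$x_i-m_i(\sigma^+(\Delta)+B_i)$ must be nonpositive.
\end{proof}

For affine latencies these conditions are also sufficient. Let $A=\sum_ia_i$, and
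for $K\in[A,\infty]$ define
\[
t_i(K)=\frac{a_i}{2K-a_i},\qquad f_i(K)=\frac{a_i}{2}\,(1-t_i(K)).
\]
The function $t_i$ is strictly decreasing, with $t_i(\infty)=0$, and $f_i$ is
strictly increasing.

\begin{lemma}\label{lem:char}
Let the latencies be affine. Consider an outcome in which all incumbents are active
and $\Delta>T_w$. It is an equilibrium if and only if either $\Delta=W$ and
$x_i=x_i^*$ for all $i$, or $X+y=D(\Delta)$ and
\begin{equation}\label{eq:char}
f_i\big(A+C+\sigma^-(\Delta)\big)\le\frac{x_i}{\Delta-T_i}\le
f_i\big(A+C+\sigma^+(\Delta)\big)\quad\text{for all }i.
\end{equation}
\end{lemma}

At a corner of the demand curve, several incumbents may therefore be able to divide
their customers in many ways. Call an equilibrium \emph{regular} if they all respond
to the same slope, that is, if $x_i=(\Delta-T_i)f_i(A+C+\sigma)$ for all $i$ and a
single $\sigma\in[\sigma^-(\Delta),\sigma^+(\Delta)]$.

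\begin{lemma}\label{lem:path}
Let the latencies be affine, with
\begin{equation}\label{eq:H}
T_i\le T_w\ \text{ for all }i,\qquad D(T_w)>\tfrac12\sum_ia_i(T_w-T_i).
\end{equation}
For each $C\ge0$ there is exactly one regular equilibrium. All equilibria have the
same delivered price $\Delta_C$, which is continuous and non-increasing in $C$. The
equilibrium is unique if $N=1$, or if $\Delta_C<W$ and $D$ is differentiable at
$\Delta_C$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. When Lemma~\ref{lem:path}
applies, $S(C)$ denotes the welfare of the regular equilibrium.

\subsection{Social Welfare}

\subsubsection{Many incumbents}

\begin{theorem}\label{thm:affine}
Consider any number of incumbents and affine latencies, with $T_i\le T_w$ for all
$i$ and $X^*\le D(W)$.
\begin{itemize}
\item[\bf(i)] For every $C\ge0$ there is a unique regular equilibrium. For
$C\le C_1$ it is the only equilibrium, and $S(C)=S(0)$.
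\item[\bf(ii)] Let $D$ be piecewise linear with $k-1$ kinks in $(T_w,W)$. Then there
are thresholds $C_1<C_2<\dots<C_{2k}<C_{2k+1}=\infty$ such that, for $j=1,\dots,k$,
\begin{itemize}
\item $S$ is strictly decreasing between $C_{2j-1}$ and $C_{2j}$;
\item $S$ is strictly increasing between $C_{2j}$ and $C_{2j+1}$.
\end{itemize}
The equilibrium is unique outside the open intervals $(C_{2j-1},C_{2j})$.
\item[\bf(iii)] For every concave $D$ and every $C$, every equilibrium satisfies
\[
SW\ge\frac{\sqrt5-1}{2}\,S(0).
\]
The constant is best possible.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:affine}. Box demand has $k=1$, so part (ii) gives
the three phases for every $N$. The condition $T_i\le T_w$ is what the assumption
$g(1)>l(0)$ of \citet{NZBHV} becomes when it is imposed for all $C$. The equilibrium
is unique at both ends of each decreasing phase, so the falls in welfare do not
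depend on selecting the regular equilibrium.

The idea is that welfare equals $\Phi(\Delta)$ minus a loss $\sum_ia_im_i^2/4$
caused by the markups. When the delivered price reaches a corner of the demand
curve, it stays there for a while. Every incumbent raises its price and gives up
customers to the unlicensed band, so the markups grow and $\Phi(\Delta)$ does not
change. Between corners the delivered price and the markups fall together, and both
terms improve.

\subsubsection{Convex latencies}

\begin{theorem}\label{thm:convex}
Consider box demand and arbitrary convex latencies, with $X^*<1$.
\begin{itemize}
\item[\bf(i)] Let $N$ be arbitrary. For $C\le C_1$ the equilibrium is unique and its
welfare is a constant $S(0)$. For every $C>C_1$ close enough to $C_1$, an
equilibrium exists and every equilibrium has $SW<S(0)$.
\item[\bf(ii)] Let $N=1$. An equilibrium exists for every $C$. It is unique for all
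but countably many $C$, and for all $C$ if $G$ is affine. There is a finite
$C_2>C_1$ such that equilibrium welfare $S(C)$ is strictly decreasing on $[C_1,C_2]$
and strictly increasing on $[C_2,\infty)$. At $C_2$ we take the equilibrium with the
highest delivered price; elsewhere any equilibrium may be taken.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:convex}. Part (ii) contains Theorem~1 of
\citet{NZBHV}. For latencies of the form $G(y/C)$, it also removes the concavity
hypothesis from their Theorem~4 and determines the whole welfare curve. Without
concavity the optimal price can jump, so one cannot differentiate along a path of
equilibria. We compare equilibria at two bandwidths directly.

\subsubsection{General demand}

So far welfare has fallen only at corners of the demand curve. The next result needs
no corner. Its hypothesis $D(W)<X^*$ holds whenever $P$ is strictly decreasing,
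because then $D(W)=0$.

\begin{theorem}\label{thm:demand}
Consider any concave demand with $D(W)<X^*$.
\begin{itemize}
\item[\bf(i)] Let $N$ be arbitrary and the latencies linear. There is a $C_2>0$ such
that $S$ is strictly decreasing on $[0,C_2]$. If $D$ is affine on $[0,W]$, then
$C_2<\infty$ can be chosen so that $S$ is also strictly increasing on
$[C_2,\infty)$.
\item[\bf(ii)] Let $N=1$ and the latencies be convex, with $T_w\le T_1$. An
equilibrium exists for every $C$, and it is unique for $C=0$, with welfare $S(0)$.
For all sufficiently small $C>0$, every equilibrium has $SW<S(0)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:demand}. Informally, a band of small width $C$
carries a mass of order $C$ and moves the delivered price by order $C$, so it
creates a gain of order $C^2$. It also displaces a mass of order $C$ from licensed
bands with positive markups, which is a loss of order $C$.

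\subsubsection{The worst-case loss}

We now allow any number of incumbents, any convex latencies and any concave demand
at the same time.

\begin{theorem}\label{thm:bound}
Consider any equilibrium, with delivered price $\Delta$ and welfare $SW$. Let
$\bar S$ be either $S^*$ or the welfare of any outcome, at any unlicensed bandwidth,
whose delivered price is at least $\Delta$.
\begin{itemize}
\item[\bf(i)] Suppose that $d\ge1$ and
\begin{equation}\label{eq:elast}
uG'(u)\le d\,(G(u)-T_i)\qquad\text{for all }u\ge0\text{ and all }i.
\end{equation}
Then $\bar S-SW\le d\max_i\pi_i$. In particular, $SW\ge\bar S/(1+d)$.
\item[\bf(ii)] Suppose instead that $0<\theta\le1$ and that every active incumbent
has $a_i\le\theta\sum_{j\text{ active}}a_j$. Then, whatever $G$ is,
\[
SW\ge\Big(1-\frac{\theta^2}{(2-\theta)^2}\Big)\bar S .
\]
For $N$ incumbents with the same affine latency, the factor is $1-(2N-1)^{-2}$.
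\end{itemize}
The factors $1/(1+d)$ and $1-(2N-1)^{-2}$ are best possible for every $d$ and $N$,
even if $\bar S$ is replaced by the equilibrium welfare at $C=0$.
\end{theorem}

Condition \eqref{eq:elast} holds if $G$ is a polynomial of degree at most $d$ with
nonnegative coefficients and $T_i\le T_w$ for all $i$.

\begin{proof}
Let $0\le\lambda\le\Delta$. Consider loads $\hat x_i,\hat y$ in which any unlicensed
customers bear a latency $\hat\Delta\ge\Delta$. Their welfare is
\[
\big[U(\hat X+\hat y)-\lambda(\hat X+\hat y)\big]
+\sum_i\hat x_i(\lambda-l_i(\hat x_i))+\hat y(\lambda-\hat\Delta)\le\Phi(\lambda).
\]
Thus $\bar S\le\Phi(\lambda)$ for both choices of $\bar S$.

Write $\lambda=\Delta-\mu$. An inactive incumbent has $T_i\ge\Delta$ and contributes
nothing to $\Phi(\lambda)$. All sums below are over active incumbents. For these,
convexity gives $l_i(x_i+w)\ge l_i(x_i)+w/a_i$, and so
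\begin{equation}\label{eq:tangent}
\max_{z\ge0}z(\lambda-l_i(z))\le\max_w\,(x_i+w)\Big(p_i-\mu-\frac{w}{a_i}\Big)
=\pi_i-\mu x_i+\frac{a_i(m_i-\mu)^2}{4}.
\end{equation}
Taking $\mu=0$ yields
\begin{equation}\label{eq:muzero}
\bar S-SW\le\tfrac14\sum_ia_im_i^2 .
\end{equation}

\emph{Part (i).} By \eqref{eq:muzero} we may assume that some markup is positive.
Let incumbent~1 have the largest markup, $m$. By Lemma~\ref{lem:foc}(b),
$D(\Delta)=X+y$ and $\sigma=\sigma^-(\Delta)$ is finite. Concavity of $D$ gives
$CS(\Delta-\mu)\le CS(\Delta)+\mu(X+y)+\sigma\mu^2/2$. Adding \eqref{eq:tangent}
over $i$, we get
\begin{equation}\label{eq:master}
\bar S-SW\le\Big[\mu y+\frac{\sigma\mu^2}{2}+\sum_{i\ne1}\frac{a_i(m_i-\mu)^2}{4}\Big]
+\frac{a_1(m-\mu)^2}{4}.
\end{equation}
Put $v=\Delta-T_1\ge m$ and choose $\mu=m^2/v$, so that $0<\mu\le m\le\Delta$.

Condition \eqref{eq:elast} gives $y\le d\gamma v$, and hence $\mu y\le d\gamma m^2$.
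Also $|m_i-\mu|\le m$ for every $i$. The bracket in \eqref{eq:master} is therefore
at most $dm^2(\sigma+B_1)$, which is at most $dmx_1$ by Lemma~\ref{lem:foc}(b). For
the last term, convexity of $l_1$ gives
\[
0\le m-\mu=\frac mv\,(v-m)\le v-m=l_1(x_1)-T_1+\frac{x_1}{a_1}\le\frac{2x_1}{a_1}.
\]
Hence $\bar S-SW\le dmx_1+x_1^2/a_1\le dx_1(m+x_1/a_1)=d\pi_1\le d\cdot SW$.

\emph{Part (ii).} The claim is trivial for $\theta=1$, so let $\theta<1$.
Lemma~\ref{lem:foc}(b) gives $x_i\ge m_iB_i\ge a_im_i(1-\theta)/\theta$. Hence
$p_i=m_i+x_i/a_i\ge m_i/\theta$ and $\pi_i\ge a_im_i^2(1-\theta)/\theta^2$. By
\eqref{eq:muzero},
\[
\bar S\le\Big(1+\frac{\theta^2}{4(1-\theta)}\Big)SW
=\frac{(2-\theta)^2}{4(1-\theta)}\,SW,
\]
which is the stated bound. Incumbents with the same affine latency are all active or
all inactive, so for them we can take $\theta=1/N$.

Appendix~\ref{app:examples} shows that the factors are best possible.
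\end{proof}

\subsection{Consumer Surplus}

Theorem~2 of \citet{NZBHV} shows that, with one incumbent, introducing an unlicensed
band does not hurt customers. For affine latencies we obtain this for any number of
incumbents, together with a bound on every later fall in welfare.

\begin{corollary}
Let the latencies be affine and satisfy \eqref{eq:H}, and let $C<\hat C$. In passing
from any equilibrium at $C$ to any equilibrium at $\hat C$, customer surplus does
not decrease and at least half of the social welfare is retained.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:path} gives $\Delta_{\hat C}\le\Delta_C$, which proves the first
claim. For the second, apply Theorem~\ref{thm:bound}(i) at $\hat C$ with $d=1$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The welfare loss found by \citet{NZBHV} is not an artifact of monopoly, of affine
latencies or of box demand. In the absence of fixed costs, it persists when any two
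of these are given up, with box demand replaced by any strictly decreasing concave
inverse demand.

The size of the loss does depend on the market. Against a monopolist, an unlicensed
band with linear latency can destroy nearly half of the welfare, and a band that
congests sharply can destroy nearly all of it. Two identical incumbents with affine
latencies limit the loss to $1/9$, and three limit it to $1/25$. In this model,
then, a narrow unlicensed band is a serious risk only where licensed capacity is
concentrated.

Our results concern pure equilibria and one class of customers. With several
incumbents and convex latencies a pure equilibrium need not exist, and
Theorem~\ref{thm:bound} says nothing about mixed ones. We have also not determined
when a small band is harmful if all three restrictions are dropped together.

\appendix
\section{Missing Proofs}

\subsection{Proofs of Lemmas~\ref{lem:char} and~\ref{lem:path}}\label{app:lemmas}

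\noindent{\bf Proof of Lemma~\ref{lem:char}}\\
Here $B_i=A+C-a_i$ and $m_i=\Delta-T_i-2x_i/a_i$. Rearranging shows that, for finite
$\sigma\ge0$, the numbers
\[
x_i-m_i(\sigma+B_i)\qquad\text{and}\qquad x_i-(\Delta-T_i)f_i(A+C+\sigma)
\]
have the same sign. For $\sigma=\infty$ the second has the sign of $-m_i$.

Consider an equilibrium. If $X+y<D(\Delta)$, then $\Delta=W$ and all markups vanish
by Lemma~\ref{lem:foc}(a),(b), so $x_i=x_i^*$. Otherwise the lower bound in
\eqref{eq:char} follows from (b), or is immediate if $m_i=0$. The upper bound
follows from (c) if $\Delta<W$, and from (a) if $\Delta=W$.

Conversely, an incumbent with $x_i=x_i^*$ and $\Delta=W$ earns $\max\Psi_i$ and
cannot do better. Suppose that $X+y=D(\Delta)$ and \eqref{eq:char} holds. Then
$m_i\ge0$ and $p_i>0$. Choose $\sigma_i\in[\sigma^-(\Delta),\sigma^+(\Delta)]$ with
$x_i=(\Delta-T_i)f_i(A+C+\sigma_i)$. If $\sigma_i=\infty$, then $\Delta=W$ and
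$x_i=x_i^*$. Otherwise $x_i=m_i(\sigma_i+B_i)$. Since $D$ is concave and $h$ and the
$h_j$ are positive parts of affine functions,
\[
E_i(s)\le x_i-(\sigma_i+B_i)(s-\Delta).
\]
Thus $m_i(z-x_i)+x_i(s-\Delta)\le0$ on $Z_i$. With $p=s-l_i(z)$, this reads
$z/x_i+p/p_i\le2$. The inequality of arithmetic and geometric means gives
$zp\le x_ip_i$ when $p\ge0$, and this is trivial when $p<0$. By \eqref{eq:br}, $p_i$
is a best response. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:path}}\\
Every equilibrium has $\Delta>T_w$. Otherwise $y=0$, and Lemma~\ref{lem:foc}(a)
gives $D(T_w)\le D(\Delta)=X\le\frac12\sum_ia_i(T_w-T_i)$, contrary to \eqref{eq:H}.
So all incumbents are active and Lemma~\ref{lem:char} applies.

Let $\Lambda$ consist of the point $(T_w,\sigma^+(T_w))$ and all $(s,\sigma)$ with
$T_w<s\le W$ and $\sigma^-(s)\le\sigma\le\sigma^+(s)$. This is a compact arc in
$[T_w,W]\times[0,\infty]$. Both coordinates are non-decreasing along it, and its top
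is $(W,\infty)$. Define the continuous function
\[
\Gamma(s,\sigma,C)=C(s-T_w)+\sum_i(s-T_i)f_i(A+C+\sigma)-D(s).
\]
For fixed $C$ it is non-decreasing along $\Lambda$, and it is negative at the bottom
by \eqref{eq:H}.

At a zero of $\Gamma$ we have $s>T_w$ and all $f_i>0$. Indeed, $f_i=0$ requires
$N=1$ and $C=\sigma=0$, and then $\Gamma=-D(s)=-D(0)<0$. It follows that $\Gamma$ is
strictly increasing along $\Lambda$ from any zero onwards, so there is at most one
zero. Let $(\Delta_C,\sigma_C)$ be this zero, or the top of $\Lambda$ if $\Gamma$ is
negative throughout. By Lemma~\ref{lem:char} this point defines a regular
equilibrium, and there is no other.

An equilibrium of the first kind in Lemma~\ref{lem:char} is regular. For one of the
second kind, multiplying \eqref{eq:char} by $\Delta-T_i$ and summing gives
\[
\Gamma(\Delta,\sigma^-(\Delta),C)\le0\le\Gamma(\Delta,\sigma^+(\Delta),C),
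\]
so $\Delta=\Delta_C$. If $N=1$, this determines the load. If $\sigma_C$ equals
$\sigma^-(\Delta_C)$ or $\sigma^+(\Delta_C)$, then one of the two summed
inequalities is an equality, and so is each of its terms. Hence
\begin{equation}\label{eq:unique}
\text{the equilibrium is unique whenever }
\sigma_C\in\{\sigma^-(\Delta_C),\sigma^+(\Delta_C)\}.
\end{equation}

The point $(\Delta_C,\sigma_C)$ is the only point of $\Lambda$ that either has
$\Gamma=0$, or is the top and has $\Gamma\le0$. This condition is closed and
$\Lambda$ is compact, so the point depends continuously on $C$. For $C<C_1$ it is
the top, and for $C\ge C_1$ it is a zero. Since $\Gamma$ is strictly increasing in
$C$ when $s>T_w$, the point moves strictly down $\Lambda$ as $C$ increases from
$C_1$. This proves the lemma. For later use, note that $C(\Delta_C-T_w)\le D(0)$, so
$\Delta_C\to T_w$ as $C\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:affine}}\label{app:affine}

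In any equilibrium covered by Lemma~\ref{lem:path} we have
$x_i=a_i(\Delta-T_i-m_i)/2$ and $p_i=(\Delta-T_i+m_i)/2$. Therefore
\begin{equation}\label{eq:decomp}
SW=\Phi(\Delta)-\tfrac14\sum_ia_im_i^2,\qquad
\Phi(s)=CS(s)+\tfrac14\sum_ia_i(s-T_i)^2\quad(s\ge T_w).
\end{equation}
In the regular equilibrium, $m_i=(\Delta_C-T_i)\,t_i(K)$ with $K=A+C+\sigma_C$.

\medskip\noindent{\bf Proof of (i)}\\
For $T_w\le s<W$ we have $\frac12\sum_ia_i(s-T_i)<X^*\le D(W)\le D(s)$. This gives
\eqref{eq:H}, and it shows that $\Phi$ is strictly decreasing on $[T_w,W]$. For
$C\le C_1$ the point $(\Delta_C,\sigma_C)$ is $(W,\infty)$. The equilibrium is then
unique by \eqref{eq:unique}, and $S(C)=\Phi(W)$.

\medskip\noindent{\bf Proof of (ii)}\\
Starting from the top, $\Lambda$ consists of $2k$ segments, on which $s$ and
$\sigma$ are alternately constant. The point $(\Delta_C,\sigma_C)$ leaves the top at
$C_1$, moves continuously and strictly downwards, and approaches the bottom without
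reaching it. Let $C_j$ be the bandwidth at which it enters the $j$th segment.

On a segment where $\Delta_C=\Delta$ is constant,
\[
\sum_i(\Delta-T_i)f_i(K)=D(\Delta)-C(\Delta-T_w)
\]
is strictly decreasing in $C$. So $K$ strictly decreases and every markup strictly
increases. By \eqref{eq:decomp}, $S$ strictly decreases.

On a segment where $\sigma_C$ is constant, $K$ increases and $\Delta_C$ strictly
decreases. So every markup decreases, $\Phi(\Delta_C)$ strictly increases, and $S$
strictly increases. The uniqueness claim is \eqref{eq:unique}.

\medskip\noindent{\bf Proof of (iii)}\\
An equilibrium of the first kind in Lemma~\ref{lem:char} has welfare $S(0)$. For one
of the second kind, put
\[
L=\tfrac14\sum_ia_im_i^2,\qquad V=\tfrac14\sum_ia_i(\Delta-T_i)^2,\qquad
t=\frac{A}{A+2C}.
\]
The lower bound in \eqref{eq:char} gives
\begin{equation}\label{eq:mbound}
m_i\le(\Delta-T_i)\,t_i(A+C)\le(\Delta-T_i)\,\frac{a_i}{A+2C},
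\end{equation}
so $L\le t^2V$. Next,
\[
\tfrac12\sum_ia_im_i=\tfrac12\sum_ia_i(\Delta-T_i)-X\le D(\Delta)-X=C(\Delta-T_w).
\]
Let $j$ have the largest markup. Using \eqref{eq:mbound} and $T_j\le T_w$,
\[
L\le\frac{m_jC(\Delta-T_w)}{2}\le\frac{2C}{A+2C}\cdot\frac{a_j(\Delta-T_j)^2}{4}
\le(1-t)V.
\]
Let $\varphi=(\sqrt5-1)/2$. Since $\varphi^2=1-\varphi$, we have
$\min\{t^2,1-t\}\le1-\varphi$. As $V\le\Phi(\Delta)$, equation \eqref{eq:decomp}
gives $SW\ge\varphi\,\Phi(\Delta)\ge\varphi\,\Phi(W)=\varphi\,S(0)$.

Equality holds in the example of \citet[Appendix~B.1]{NZBHV}. It has box demand,
$N=1$, $W=2$, $l_1(x)=x$, $g(y)=y/C$ and $C=\varphi/2$. There $t_1(1+C)=\varphi$,
the equilibrium has $\Delta=2$ and $x_1=1-\varphi$, and
$SW/S(0)=1-\varphi^2=\varphi$. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}\label{app:convex}

\noindent{\bf Proof of (i)}\\
Let $C\le C_1$. An equilibrium with $\Delta<W$ would have
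$X+y\le X^*+C_1h(\Delta)<1$, which is impossible. So $\Delta=W$. If $X+y<1$, then
all markups vanish. If $X+y=1$, then $X\ge X^*$. In both cases Lemma~\ref{lem:foc}
gives $x_i=x_i^*$ for all $i$. These loads do form an equilibrium, because each
incumbent earns $\max\Psi_i$. Its welfare is $S(0)=\sum_i\Psi_i(x_i^*)$.

Now let $C=C_1+\epsilon/h(W)$ with $\epsilon>0$. An equilibrium with $\Delta<W$ has
$X=1-y\ge X^*-\epsilon$. Hence $x_i^*-\epsilon\le x_i\le x_i^*$ and $y\ge1-X^*$. As
$\epsilon\to0$, the $B_i$ stay bounded while $m_i\le W-c_i'(x_i)\to0$. This
contradicts Lemma~\ref{lem:foc}(c), because $\sigma^+(\Delta)=0$. So for small
$\epsilon$ every equilibrium has $\Delta=W$. It then has $X\le X^*-\epsilon$, and
$SW=\sum_i\Psi_i(x_i)<S(0)$.

For existence, take $x_i=x_i^*-\epsilon/N$ and $p_i=W-l_i(x_i)$, so that $\Delta=W$
and $X+y=1$. By convexity of the latencies, lowering the delivered price by $e$
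removes at most $ex_j/(l_j(x_j)-T_j)$ customers from band $j$, and at most
$ey/(W-T_w)$ from the unlicensed band. Thus $(z,W-e)\in Z_i$ implies
$z\le x_i+\kappa e$, with $\kappa$ independent of small $\epsilon$. The revenue at
such a point is $\Psi_i(z)-ez$. For $z\le x_i$ this is at most $\Psi_i(x_i)$. For
$z>x_i$, concavity bounds it by $\Psi_i(x_i)+e(\kappa\Psi_i'(x_i)-x_i)$. Since
$\Psi_i'(x_i)\to0$ as $\epsilon\to0$, no deviation is profitable when $\epsilon$ is
small.

\medskip\noindent{\bf Proof of (ii)}\\
We drop the index of the incumbent. By \eqref{eq:br}, for $C>0$ the equilibrium
loads are the maximizers over $x\in[0,1]$ of
\[
r(x,C)=x\min\Big\{W,\ G\Big(\frac{1-x}{C}\Big)\Big\}-c(x).
\]
A maximizer exists, and the maximum $r^*(C)$ is continuous in $C$. If $G$ is affine,
then $r$ is strictly concave in $x$ and the maximizer is unique.

Let $C>C_1$, so that $1-Ch(W)<x^*$. For $x\le1-Ch(W)$ the function $r=\Psi$ is
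strictly increasing. So every equilibrium has $1-Ch(W)\le x\le x^*$. Hence
$y=1-x>0$, and $u=y/C$ satisfies $u\le h(W)$ and $\Delta=G(u)$.

\emph{Step 1: $u$ is non-increasing in $C$.} Take any equilibria at bandwidths
$\hat C>C>C_1$, and mark quantities at $\hat C$ with a hat. We use the
decreasing-differences argument of \citet{Topkis}. Suppose that $\hat u>u$. Then
$x>\hat x\ge0$, so $G(u)\ge c'(x)$ by Lemma~\ref{lem:foc}(a). For $b\in[C,\hat C]$
and $v\in\{u,\hat u\}$ we have $0\le1-bv\le1$. Put
\[
\rho(b,v)=r(1-bv,b)=(1-bv)G(v)-c(1-bv).
\]
Then $\partial_b\rho(b,v)=-v\,[G(v)-c'(1-bv)]$, and
\[
G(\hat u)-c'(1-b\hat u)>G(u)-c'(1-bu)\ge G(u)-c'(x)\ge0.
\]
So $\rho(b,\hat u)-\rho(b,u)$ is strictly decreasing in $b$. By optimality it is
nonpositive at $b=C$ and nonnegative at $b=\hat C$, a contradiction. Thus
$\hat u\le u$. In particular, the open intervals spanned by the equilibrium values
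of $u$ at different bandwidths are disjoint, so at most countably many are nonempty.

\emph{Step 2: the decreasing phase.} Let $I$ be the set of $C>C_1$ at which some
equilibrium has $u=h(W)$. By the proof of (i), $I$ contains all $C$ slightly above
$C_1$. It is bounded by $1/h(W)$, and it contains its supremum $C_2$ because $r$ and
$r^*$ are continuous. By Step~1, for $C_1<C<C_2$ every equilibrium has $u=h(W)$.
Hence $S(C)=\Psi(1-Ch(W))$ on $[C_1,C_2]$, and this is strictly decreasing.

\emph{Step 3: the increasing phase.} Take any equilibria at $\hat C>C>C_2$, so that
$\hat\Delta\le\Delta<W$. Put $\delta=x-\hat x=\hat y-y$, $m=\Delta-c'(x)$ and
$\hat m=\hat\Delta-c'(\hat x)$. Welfare equals $W-c(x)-y\Delta$, and
$c(x)-c(\hat x)\ge c'(\hat x)\delta$. Therefore
\begin{equation}\label{eq:twopoint}
S(\hat C)-S(C)\ge y(\Delta-\hat\Delta)-\hat m\delta .
\end{equation}
If $\delta\le0$, then $\hat u<u$ and so $\hat\Delta<\Delta$. Also
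$\hat m\delta\le0$, because $\delta<0$ implies $\hat x>0$ and hence $\hat m\ge0$.
The right side of \eqref{eq:twopoint} is then positive.

Suppose that $\delta>0$. Put $\beta=\hat C/C$, $k=G'(u)/C$ and
$\hat k=G'(\hat u)/\hat C>0$. From $\hat u\le u$ we get
\[
k\ge\beta\hat k\qquad\text{and}\qquad\delta\le(\beta-1)y .
\]
Lemma~\ref{lem:foc}(c) gives $m\ge kx$, and Lemma~\ref{lem:foc}(b) gives
$\hat m\le\hat k\hat x$. The latter also holds if $\hat x=0$, since then
$\hat\Delta\le l(0)=c'(0)$. As $c'(x)\ge c'(\hat x)$,
\[
\Delta-\hat\Delta\ge m-\hat m\ge\hat k(\beta x-\hat x)
=\hat k\big((\beta-1)x+\delta\big).
\]
Multiplying by $y$ gives
$y(\Delta-\hat\Delta)\ge\hat k(\delta x+\delta y)=\hat k\delta$. So the right side
of \eqref{eq:twopoint} is at least $\hat k\delta(1-\hat x)>0$.

Thus $S$ is strictly increasing on $(C_2,\infty)$. Finally, $S(C)\ge r^*(C)$, and
$r^*(C)\to r^*(C_2)=S(C_2)$ as $C\downarrow C_2$. So $S$ is strictly increasing on
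$[C_2,\infty)$. \qed

\subsection{Proof of Theorem~\ref{thm:demand}}\label{app:demand}

\noindent{\bf Proof of (i)}\\
Condition \eqref{eq:H} holds because the fixed costs vanish. Since $D(W)<X^*$, the
point $(\Delta_C,\sigma_C)$ is a zero of $\Gamma$ below the top of $\Lambda$ for
every $C\ge0$. In particular $\sigma_C$ is finite. Define the following functions of
$K$:
\[
F=\sum_if_i,\quad \tau_n=\sum_it_i^n,\quad M=K-A+F,\quad
J=\sum_it_if_i-\frac{M\tau_3}{1+\tau_2}.
\]
Direct calculation gives $f_i=(K-a_i)t_i$, $t_i'=-2t_i^2/a_i$ and $f_i'=t_i^2$.
Since $t_i\le a_i/A$, we have $\tau_3\le\tau_2\le1$. Since $f_j\le a_j$ for all $j$,
\begin{equation}\label{eq:M}
M\le K-a_i+f_i=(K-a_i)(1+t_i)\qquad\text{for every }i.
\end{equation}
At $K=A+C+\sigma_C$, the equation $\Gamma=0$ reads
\begin{equation}\label{eq:clear}
D(\Delta_C)=\Delta_C\,(C+F(K)).
\end{equation}

\emph{Step 1: $\Delta_C$ and $\sigma_C$ are Lipschitz on bounded intervals.} For
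$C<\hat C$,
\[
\Gamma(\Delta_C,\sigma_C,\hat C)-\Gamma(\Delta_C,\sigma_C,C)
=\Gamma(\Delta_C,\sigma_C,\hat C)-\Gamma(\Delta_{\hat C},\sigma_{\hat C},\hat C).
\]
The left side is at most $2W(\hat C-C)$, because $F'=\tau_2\le1$. By
\eqref{eq:clear} and the monotonicity of $D$, the right side is at least
\[
(\Delta_C-\Delta_{\hat C})\frac{D(\Delta_{\hat C})}{\Delta_{\hat C}}
+\Delta_C\big[F(A+\hat C+\sigma_C)-F(A+\hat C+\sigma_{\hat C})\big].
\]
Both terms are nonnegative. On a bounded interval of bandwidths, the quantities
$D(\Delta_{\hat C})/\Delta_{\hat C}$, $\Delta_C$ and $F'$ are bounded away from
zero. This proves the claim. By \eqref{eq:decomp}, $S$ is also Lipschitz there, so
it is enough to find the sign of its derivative almost everywhere.

\emph{Step 2: the derivative of $S$.} We omit the subscript $C$ and use a dot for
$d/dC$. Put $\omega=-\dot\sigma\ge0$, so that $\dot K=1-\omega$, and put
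$\eta=1+\tau_2\dot K$. Concavity of $D$ and continuity of $\sigma_C$ show that
$D(\Delta_C)$ has derivative $-\sigma\dot\Delta$. Differentiating \eqref{eq:clear}
gives
\[
-M\dot\Delta=\Delta\eta .
\]
Here $M>0$, so $\eta\ge0$. By \eqref{eq:decomp},
$S=\Phi(\Delta)-\frac14\Delta^2\sum_ia_it_i^2$, and by \eqref{eq:clear},
$\Phi'(\Delta)=\Delta(\frac12\sum_ia_it_i-C)$. Hence
\[
\dot S=\Delta\dot\Delta\Big(\sum_it_if_i-C\Big)+\Delta^2\tau_3\dot K .
\]
Substituting $\dot\Delta=-\Delta\eta/M$ and $\dot K=(\eta-\omega)/(1+\tau_2)$, we
obtain
\begin{equation}\label{eq:Sdot}
\frac{\dot S}{\Delta^2}=\frac{\eta}{M}\,\big(C-J(K)\big)-\frac{\omega\tau_3}{1+\tau_2}.
\end{equation}
If $\omega=0$, then $\eta=1+\tau_2>0$. So $\dot S<0$ whenever $C<J(K)$.

\emph{Step 3: the initial decrease.} By \eqref{eq:M},
$Mt_i^3\le t_if_i\,(t_i+t_i^2)$. Therefore
\[
J\ge\sum_it_if_i\Big(1-\frac{t_i+t_i^2}{1+\tau_2}\Big)
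\ge\sum_i\frac{t_if_i(1-t_i)}{1+\tau_2}.
\]
In equilibrium $K$ is finite and the loads are positive, so $0<t_i<1$ and $J(K)>0$.
By continuity, $C<J(K)$ on some interval $[0,C_2]$, and $S$ is strictly decreasing
there.

\emph{Step 4: affine demand.} Now $\Lambda$ has two segments. On the one with $s=W$,
if it is visited, $S$ is strictly decreasing by the argument for
Theorem~\ref{thm:affine}(ii). That argument did not use $X^*\le D(W)$ on such
segments. On the other segment $\sigma$ is constant, and by \eqref{eq:Sdot},
$\dot S$ has the sign of $C-J(A+C+\sigma)$. We show that $J'\le3/4$. This expression
is then strictly increasing and eventually positive, which together with Step~3
completes the proof.

We have $(t_if_i)'=2t_i^3-t_i^2$, $M'=1+\tau_2$ and $\tau_2'\le0$. Thus
\[
J'=\tau_3-\tau_2-\frac{M\tau_3'}{1+\tau_2}+\frac{M\tau_3\tau_2'}{(1+\tau_2)^2}
\le\frac{6}{1+\tau_2}\sum_it_i^3\,\frac{Mt_i}{a_i}.
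\]
By \eqref{eq:M}, $Mt_i/a_i\le(1+t_i)f_i/a_i=(1-t_i^2)/2$. Also
$t(1-t^2)\le2t(1-t)\le1/2$ on $[0,1]$. Hence
$J'\le\frac32\,\tau_2/(1+\tau_2)\le3/4$.

\medskip\noindent{\bf Proof of (ii)}\\
We again drop the index of the incumbent. Equilibria exist by \eqref{eq:br} and its
proof, because $Z$ is compact. For $C=0$ the incumbent maximizes the strictly
concave function $zP(z)-c(z)$, whose maximum is positive. So $R$ has a unique
maximizer $(x_0,\Delta_0)$ on $Z$, and $x_0>0$.

Its markup $m_0$ is positive. Otherwise Lemma~\ref{lem:foc}(c) would force
$\Delta_0=W$, and then $x_0=x^*>D(W)$. By Lemma~\ref{lem:foc}(b), $x_0=D(\Delta_0)$
and $m_0\sigma_0\le x_0$, where $\sigma_0=\sigma^-(\Delta_0)$. Moreover
$m_0<\Delta_0-T_w$, because $c'(x_0)>T_1\ge T_w$.

For small $C>0$, the set $Z$ is contained in the one for $C=0$ and contains
$(x_0-Ch(W),\Delta_0)$. So all equilibria $(x,\Delta)$ converge to $(x_0,\Delta_0)$
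as $C\to0$. In particular $x>0$ and $y>0$ for small $C$. Put $\delta=x_0-x$ and
$e=\Delta_0-\Delta$. By \eqref{eq:sw}, concavity of $U$ and convexity of $c$,
\begin{equation}\label{eq:local}
SW-S(0)\le\Delta_0(y-\delta)+c'(x_0)\delta-y\Delta=ye-m_0\delta .
\end{equation}
If $e\le0$, then $x+y\le D(\Delta)\le x_0$. So $\delta\ge y$, and the right side of
\eqref{eq:local} is negative.

Let $e>0$. Concavity of $D$ gives $\sigma^+(\Delta)\le\sigma_0$ and
$y-\delta=D(\Delta)-D(\Delta_0)\le\sigma_0e$. Convexity of $g$ gives
$\gamma\le y/(\Delta-T_w)$. The markup is $m=m_0-e+c''(\xi)\delta$ for some $\xi$
between $x$ and $x_0$. By Lemma~\ref{lem:foc}(c),
\[
x_0-\delta\le m\sigma_0+m\gamma
\le x_0-(y-\delta)+\sigma_0c''(\xi)\delta+\frac{my}{\Delta-T_w},
\]
that is,
\[
\big(2+\sigma_0c''(\xi)\big)\,\delta\ge\Big(1-\frac{m}{\Delta-T_w}\Big)y .
\]
As $C\to0$, both coefficients tend to positive finite limits. So $\delta\ge\kappa y$
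for a constant $\kappa>0$ and all small $C$. Then \eqref{eq:local} gives
$SW-S(0)\le y(e-\kappa m_0)$, which is negative for small $C$ because $e\to0$. \qed

\section{Extremal Examples}\label{app:examples}

Both examples have box demand with $W=1$.

\subsection{One incumbent and a steep unlicensed latency}

Let $N=1$, $l(x)=x^n$ for an integer $n\ge2$, $G(u)=u^d$ and $C=d/(d+1)$. Condition
\eqref{eq:elast} holds with equality. We have $x^*=(n+1)^{-1/n}\in[1/2,1)$ and
$S(0)=nx^*/(n+1)$, which tends to $1$ as $n\to\infty$.

For $x\le1/(d+1)$ the revenue is $r(x,C)=x-x^{n+1}$, which is increasing. For larger
$x$ it is $x(1-x)^d/C^d-x^{n+1}$, which is decreasing. So the equilibrium has
$x=1/(d+1)$ and $\Delta=1$, and its welfare is less than $1/(d+1)$. Letting
$n\to\infty$ shows that the factor in Theorem~\ref{thm:bound}(i) cannot be raised.

\subsection{Identical incumbents with high fixed costs}

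Let $g(y)=y/C$ and $l_i(x)=1-\epsilon+N\epsilon x/2$ for all $i$, where
$0<\epsilon<1$. Then $A=2/\epsilon$ and $x_i^*=1/N$. For $C=0$, Lemma~\ref{lem:foc}
forces $\Delta=1$ and $x_i=x_i^*$, so $S(0)=\epsilon/2$.

Let $C\in(0,1)$ solve $C=t_1(A+C)$. Take $\Delta=1$, $y=C$ and
$x_i=\epsilon f_i(A+C)=(1-C)/N$. By Lemma~\ref{lem:char} this is an equilibrium. Its
prices are $p_i=\epsilon(1+C)/2$, so its welfare is $(1-C^2)S(0)$. As $\epsilon\to0$
we have $C\to1/(2N-1)$. Thus the factor $1-(2N-1)^{-2}$ in
Theorem~\ref{thm:bound}(ii) cannot be raised.

For $N=1$ the ratio tends to zero. So the condition $T_i\le T_w$ cannot be removed
from Theorem~\ref{thm:affine}(iii).

\end{document}
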